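\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{A FOLDING APPROACH TO THE MONOTONICITY OF SHAPE FUNCTIONALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Li, Xie and Yang proved that when the shortest height of a triangle is stretched, the normalized torsional rigidity has positive derivative and the normalized first Dirichlet eigenvalue has negative derivative. We deduce this from the variational principle with one trial function, obtained by folding the triangle once. The proof does not use the Hadamard formula, the Pohozaev identity, regularity at the corners, moving planes or the Hopf lemma. The same fold gives their theorems on height compressing, leg stretching and rhombuses.
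\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Background}
Let $\Omega\subset\R^2$ be an open convex polygon. We write $\lambda_1(\Omega)$ for its first Dirichlet eigenvalue and $T(\Omega)=\int_\Omega u_\Omega$ for its torsional rigidity, where $u_\Omega\in H^1_0(\Omega)$ solves $-\Delta u_\Omega=1$. Throughout, $S$ denotes either of the scale invariant functionals
\[
S(\Omega)=\frac{|\Omega|^2}{T(\Omega)}\qquad\text{or}\qquad S(\Omega)=\lambda_1(\Omega)|\Omega|.
\]

P\'olya and Szeg\H{o} \cite{PS} showed that the equilateral triangle minimizes $S$ among triangles. Huang, Li, Xie and Yang \cite{HLXY} found explicit flows that lead to this minimizer and along which $S$ has strictly negative derivative. They express the derivative as a boundary integral through the Hadamard formula and the Pohozaev identity, both justified on polygons by regularity theory at the corners. They then find its sign by moving planes and the Hopf lemma. Since $S$ is a minimum, one may hope for a more direct route.

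\begin{question}\label{q}
Can the strict sign of the derivative be read off from a single trial function?
\end{question}

We show that it can.

\subsection{Monotonicity along stretching flows}
Our goal is the height-stretching theorem, the first main result of \cite{HLXY}.

\begin{theorem}[{\cite[Theorem 1.3]{HLXY}}]\label{main}
Let $A$ and $B$ lie on the $x$-axis and $C$ on the positive $y$-axis, with $|AB|>|BC|\ge|AC|$. Put $C_t=(1+t)C$ and define $t_1>0$ by $|BC_{t_1}|=|AB|$. Then for every $t\in(-1,t_1)$,
\[
\frac{d}{dt}\left(\frac{T(\triangle_{ABC_t})}{|\triangle_{ABC_t}|^2}\right)>0,\qquad
\frac{d}{dt}\Big(\lambda_1(\triangle_{ABC_t})|\triangle_{ABC_t}|\Big)<0.
\]
\end{theorem}

Write $S(\alpha,\beta)$ for the value of $S$ on a triangle with angles $\alpha$, $\beta$ and $\gamma=\pi-\alpha-\beta$ at $A$, $B$ and $C$. The flow in Theorem \ref{main} enlarges $\alpha$ and $\beta$ at the expense of the largest angle $\gamma$. It is therefore enough to know that bringing two angles closer together lowers $S$ to first order.

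\begin{theorem}\label{angles}
The function $S(\alpha,\beta)$ is differentiable, and
\[
\partial_\beta S<0\quad\text{if }\beta<\gamma,\qquad \partial_\beta S>0\quad\text{if }\beta>\gamma.
\]
The same holds with $\alpha$ in place of $\beta$.
\end{theorem}

Here is the idea. Suppose $\beta<\gamma$, and fold the triangle so that $B$ lands on the line $AC$, at a distance of order $\e$ beyond $C$. Polarize the minimizing function across the crease. The new function has the same energy, and it lives on the triangle obtained by turning $BC$ about a point close to its midpoint. On a sliver of area of order $\e$ it has the mirror image of the optimal gradient. So it misses the minimum by a multiple of $\e$, and this is the strict sign.

Two further results of \cite{HLXY} follow from Theorem \ref{angles} by the chain rule.

\begin{corollary}[{\cite[Theorems 1.4 and 1.6]{HLXY}}]\label{cor}
\leavevmode
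\begin{enumerate}
\item Let $\triangle_{ABC}$ be non-obtuse, with $A,B$ on the $x$-axis, $C$ on the positive $y$-axis and $|AB|<|BC|\le|AC|$. Put $C_t=(1-t)C$ and define $t_2\in(0,1)$ by $|BC_{t_2}|=|AB|$. Then $\frac{d}{dt}S(\triangle_{ABC_t})<0$ for all $t<t_2$.
\item Let $|AB|=|AC|$ and $B_t=B+t(B-A)$. Then $\frac{d}{dt}S(\triangle_{AB_tC})>0$ for all $t>0$.
\end{enumerate}
\end{corollary}

The same fold applies to a rhombus.

\begin{theorem}[{\cite[Theorem 1.5]{HLXY}}]\label{rhombus}
Let $R_q$ be a rhombus whose diagonals have ratio $q\ge1$. Then $\frac{d}{dq}S(R_q)\ge0$, with equality exactly when $q=1$.
\end{theorem}

\subsection*{Further Remarks}
The statements above are known. In particular, Theorem \ref{angles} is the differential form of the leg-stretching theorem, proved with boundary integrals in \cite[Section 4]{HLXY}. It is also observed there that leg stretching controls height stretching. Fragal\`a and Velichkov \cite{FV} had earlier turned a side about its midpoint in order to characterize stationary triangles.

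The closest predecessor of our proof is due to Siudeja \cite{Si}. He used a sequence of polarizations, starting his construction from the bisector of the old and the new side, to prove a non-strict comparison of $\lambda_1$ for triangles with the same area and the same smallest angle. Solynin \cite{So} treated an arbitrary common angle by continuous symmetrization. What we add is that one polarization suffices to first order, for any angle, and that the coercivity of the energy turns it into a strict bound on the derivative. The principle that a rearrangement gains energy at first order unless the function has some symmetry appears, for continuous Steiner symmetrization, in Brock \cite{Br}.

For $\lambda_1$, another tool for linear deformations is the log-convexity theorem of Faifman and Polterovich \cite{FP}, which rests on Gaussian inequalities and conditioned Brownian motion. We use none of these results. The theorems of \cite{HLXY} on the mean curvature flow and on rectangles are independent of Theorem \ref{main} and are not treated here.

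\medskip
\noindent\textbf{Outline of the paper.} Section 2 contains three elementary lemmas. Section 3 describes the fold and proves Theorem \ref{angles}, Theorem \ref{main} and Corollary \ref{cor}. Section 4, which is not needed for triangles, proves Theorem \ref{rhombus}.

\section{Preliminaries}
We identify $H_0^1(\Omega)$ with the functions in $H^1(\R^2)$ that vanish a.e.\ outside the convex polygon $\Omega$, and write $\|\cdot\|$ for the $L^2$ norm. Let $p=1$ for the torsional rigidity and $p=2$ for the eigenvalue. The usual variational principles read
\[
S(\Omega)=\min_{v\in\cA(\Omega)}\|\nabla v\|^2,\qquad
\cA(\Omega)=\Big\{v\in H_0^1(\Omega):\ v\ge0,\ \int_\Omega v^p=|\Omega|\Big\}.
\]
The minimizer $u$ is a multiple of the torsion function or of the first eigenfunction. It is positive in $\Omega$ and solves $-\Delta u=\mu u^{p-1}$ there, with $\mu=S(\Omega)/|\Omega|$.

Let $\Phi$ be a $C^1$ diffeomorphism of $\overline\Omega$ onto a closed convex polygon, with constant positive Jacobian. For triangles, $\Phi$ will be linear. The substitution $v=w\circ\Phi$ is a bijection from $\cA(\Phi(\Omega))$ to $\cA(\Omega)$, and
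\[
\|\nabla w\|^2=E_\Phi(v):=\int_\Omega G\nabla v\cdot\nabla v,\qquad G=(\det D\Phi)\,(D\Phi^{T}D\Phi)^{-1}.
\]
The first lemma is the standard stability of a nondegenerate minimum.

\begin{lemma}\label{stab}
There are $c,K>0$, depending only on $\Omega$, such that whenever $\delta=\sup|D\Phi-I|$ is small enough,
\begin{gather}
0\le E_\Phi(u)-S(\Phi(\Omega))\le K\delta^2,\label{first}\\
S(\Phi(\Omega))\le\|\nabla w\|^2-c\,\|\nabla(w\circ\Phi-u)\|^2+K\delta^2
\quad\text{for all }w\in\cA(\Phi(\Omega)).\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
Let $v\in\cA(\Omega)$ and $d=\|\nabla(v-u)\|$. We first check that
\begin{equation}\label{coercive}
\|\nabla v\|^2-\|\nabla u\|^2\ge 2c\,d^2.
\end{equation}
If $p=1$, the left side equals $d^2$, because $\int\nabla u\cdot\nabla(v-u)=\mu\int(v-u)=0$. If $p=2$, write $v=au+h$ with $h\perp u$ in $L^2$. Then $0\le a\le1$ and $\|h\|^2=(1-a^2)|\Omega|\ge(1-a)^2|\Omega|$. Hence
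\[
d^2=\lambda_1(1-a)^2|\Omega|+\|\nabla h\|^2\le2\|\nabla h\|^2,
\]
while the left side of \eqref{coercive} is $\|\nabla h\|^2-\lambda_1\|h\|^2\ge(1-\lambda_1/\lambda_2)\|\nabla h\|^2$. As $\lambda_1<\lambda_2$, this proves \eqref{coercive}.

Since $G$ is symmetric and $G-I=O(\delta)$, it follows that
\begin{align*}
E_\Phi(v)-E_\Phi(u)&\ge2c\,d^2+\int_\Omega(G-I)\nabla(v-u)\cdot\nabla(v+u)\\
&\ge2c\,d^2-O(\delta)\,d\,(d+2\|\nabla u\|)\ \ge\ c\,d^2-K\delta^2.
\end{align*}
Together with $S(\Phi(\Omega))=\min_{\cA(\Omega)}E_\Phi\le E_\Phi(u)$, this gives both claims.
\end{proof}

The second lemma is the basic property of polarization; see for instance \cite{BS}.

\begin{lemma}\label{pol}
Let $\rho$ be the reflection in a line that bounds the open half-planes $P^+$ and $P^-$. Set
\[
u^\rho=\max(u,u\circ\rho)\ \text{ in }P^+,\qquad u^\rho=\min(u,u\circ\rho)\ \text{ in }P^-.
\]
Then $u^\rho\in H^1(\R^2)$, $\int(u^\rho)^p=\int u^p$ and $\|\nabla u^\rho\|=\|\nabla u\|$.
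\end{lemma}

\begin{proof}
Both pieces are in $H^1$ and have the same trace as $u$ on the line. For a.e.\ $z$, passing from $u$ to $u^\rho$ either keeps or exchanges the values of $(u,|\nabla u|)$ at $z$ and $\rho z$.
\end{proof}

The last lemma says that the gradient along a side detects asymmetry. We will not need to know where the gradient is larger.

\begin{lemma}\label{asym}
The function $u|_\Omega$ extends analytically across each open side. Let $BC$ be a side with midpoint $M$ and $\angle B<\angle C$, and let $\sigma$ be the reflection exchanging $B$ and $C$. Then $\nabla u(z_0)\ne\nabla(u\circ\sigma)(z_0)$ at some point $z_0$ of the open segment $MC$, the gradients being taken from inside $\Omega$.
\end{lemma}

\begin{proof}
Put a given side on the $x$-axis. Odd reflection of $u$ if $p=2$, or of the harmonic function $u+\mu y^2/2$ if $p=1$, continues $u$ across the open side as a solution of the same equation. Such solutions are analytic.

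For the side $BC$, the function $f=u-u\circ\sigma$ vanishes on $BC$ and solves $f_{yy}=-f_{xx}-(p-1)\mu f$. If $\nabla f=0$ on $MC$, then all derivatives of $f$ vanish there, so $f\equiv0$ on the convex set $\Omega\cap\sigma(\Omega)$. Now take a point close to $B$ on the other open side ending at $B$. It lies in $\sigma(\Omega)$, because $\angle B<\angle C$. So $u=0<u\circ\sigma$ at this boundary point of $\Omega\cap\sigma(\Omega)$, a contradiction.
\end{proof}

\section{Monotonicity on triangles via one fold}

\begin{proof}[Proof of Theorem \ref{angles}]
Let $\Omega=\triangle_{ABC}$, with $A$ at the origin. Up to similarity, the triangles with nearby angles are the images of $\Omega$ under linear maps close to $I$ that depend smoothly on the angles. So \eqref{first} shows that $S(\alpha,\beta)$ is differentiable. By relabelling the vertices, it remains to prove that $\partial_\beta S<0$ when $\beta<\gamma$.

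\smallskip
\emph{Step 1: the fold.} For small $\e>0$, let $C_\e=(1+\e)C$ and let $\sigma_\e$ be the reflection exchanging $B$ and $C_\e$; see Figure \ref{fig}. Its axis bounds half-planes $P^-\ni B$ and $P^+\ni C_\e$. Since $|AC|<|AB|$, both $A$ and $C$ lie in $P^+$. The axis meets $BC$ at $M_\e=mB+(1-m)C$, where $m=\frac12+O(\e)$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.5]
\coordinate (A) at (3.2,2.4); \coordinate (B) at (0,0); \coordinate (C) at (4,0);
\coordinate (Ce) at (4.12,-0.36); \coordinate (Be) at (0.395,0.296);
\coordinate (M) at (2.076,0); \coordinate (N) at (2.221,1.666);
\fill[black!10] (B)--(M)--(N)--cycle;
\fill[black!35] (M)--(C)--(Ce)--cycle;
\draw[thick] (A)--(B)--(C)--cycle;
\draw (Be)--(Ce)--(C);
\draw[thick,dotted] (N)--(Ce);
\draw[dashed] (2.023,-0.6)--(2.294,2.5);
\node[above] at (A) {\small $A$}; \node[left] at (B) {\small $B$};
\node[right] at (C) {\small $C$}; \node[right] at (Ce) {\small $C_\e$};
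\node[above left] at (Be) {\small $B_\e$}; \node[below left] at (M) {\small $M_\e$};
\node at (1.9,2.3) {\small $P^-$}; \node at (2.6,2.3) {\small $P^+$};
\node at (3.75,-0.14) {\small $W_\e$};
\end{tikzpicture}
\caption{The corner at $B$ is folded along the dashed line, so that $B$ lands on $C_\e$. The strict gain comes from the dark sliver $W_\e$.}
\label{fig}
\end{figure}

Write $\Omega=\Gamma\cap\Pi$, where $\Gamma$ is the open sector at $A$ and $\Pi$ is an open half-plane bounded by the line $BC$. Define
\[
\Omega_\e=\Gamma\cap\sigma_\e(\Pi).
\]
This is the triangle $AB_\e C_\e$ cut from $\Gamma$ by the line $M_\e C_\e$. Its angles are $\alpha$, $\beta+\theta$ and $\gamma-\theta$, where $\theta=\angle CM_\e C_\e$ is comparable to $\e$, and
\[
B_\e=\frac{m(1+\e)}{m+\e}\,B=\big(1-\e+O(\e^2)\big)B.
\]
So the linear map $\Phi_\e$ sending $B,C$ to $B_\e,C_\e$ satisfies
\begin{equation}\label{map}
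\Phi_\e(\Omega)=\Omega_\e,\qquad D\Phi_\e=I+O(\e),\qquad\det D\Phi_\e=1+O(\e^2).
\end{equation}

\smallskip
\emph{Step 2: the trial function.} We have
\begin{equation}\label{incl}
\sigma_\e(\Omega\cap P^-)\subset\Gamma,\qquad \Pi\cap P^+\subset\sigma_\e(\Pi).
\end{equation}
The first inclusion holds by convexity: two vertices of the triangle $\Omega\cap P^-$ are fixed by $\sigma_\e$, and the third goes to $C_\e\in\overline\Gamma$. For the second, note that $\Pi\cap P^+$ and $\sigma_\e(\Pi)\cap P^+$ are sectors at $M_\e$ with a common edge on the axis. Their other edges pass through $C$ and $C_\e$ respectively, and $C_\e\notin\overline\Pi$.

Off the axis, $u^{\sigma_\e}$ can be positive only on $\Omega\cap\sigma_\e(\Omega)$, on $\sigma_\e(\Omega\cap P^-)$ or on $\Omega\cap P^+$. By \eqref{incl}, all three sets lie in $\Gamma\cap\sigma_\e(\Pi)=\Omega_\e$. With $k_\e=(\det D\Phi_\e)^{1/p}$, Lemma \ref{pol} and \eqref{map} therefore give
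\begin{equation}\label{trial}
w:=k_\e u^{\sigma_\e}\in\cA(\Omega_\e),\qquad\|\nabla w\|^2=S(\Omega)+O(\e^2).
\end{equation}

\smallskip
\emph{Step 3: the gain.} The sliver $W_\e=\triangle_{M_\e CC_\e}$ lies in $\Omega_\e\cap P^+$ and misses $\Omega$, so $w=k_\e u\circ\sigma_\e$ there. Let $U$ be a small fixed disk centered at the point $z_0$ of Lemma \ref{asym}. The set $Z_\e=U\cap\Phi_\e^{-1}(W_\e)\subset\Omega$ has area comparable to $\e$, and
\[
w\circ\Phi_\e=k_\e\,u\circ(\sigma_\e\circ\Phi_\e)\quad\text{on }Z_\e.
\]
The maps $\sigma_\e\circ\Phi_\e$ tend to $\sigma$ in $C^1$ and send $\Omega$ into $\Pi$. Hence they send $Z_\e$ to points of $\Omega$ near $\sigma z_0$. Since $\nabla u$ is continuous up to the open side $BC$, for $U$ and $\e$ small enough we get
\[
|\nabla(w\circ\Phi_\e-u)|\ge\tfrac12\,|\nabla(u\circ\sigma)(z_0)-\nabla u(z_0)|>0\quad\text{on }Z_\e.
\]
Thus $\|\nabla(w\circ\Phi_\e-u)\|^2\ge c_1\e$, with $c_1>0$ independent of $\e$. By \eqref{gain}, \eqref{map} and \eqref{trial},
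\begin{equation}\label{drop}
S(\Omega_\e)\le S(\Omega)-cc_1\e+O(\e^2).
\end{equation}
The left side is $S(\alpha,\beta+\theta)$ and $\theta$ is comparable to $\e$, so $\partial_\beta S<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $AB$ is the longest side, the origin $O$ lies strictly between $A$ and $B$. The base angles
\[
\alpha_t=\arctan\frac{(1+t)|OC|}{|OA|},\qquad\beta_t=\arctan\frac{(1+t)|OC|}{|OB|}
\]
have positive derivatives. For $-1<t<t_1$ we have $|AB|>|BC_t|\ge|AC_t|$, so both are smaller than the angle at $C_t$. By Theorem \ref{angles},
\[
\frac{d}{dt}S(\triangle_{ABC_t})=\alpha_t'\,\partial_\alpha S+\beta_t'\,\partial_\beta S<0.
\]
The choices $S=|\cdot|^2/T$ and $S=\lambda_1|\cdot|$ give the two inequalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the same chain rule. In (1), the angle at $C_t$ is strictly the smallest, so $\partial_\alpha S,\partial_\beta S>0$, while $\alpha_t'<0$ and $\beta_t'\le0$. In (2), $\alpha$ is constant and $\beta_t'<0$, while $\partial_\beta S<0$ because $|AC|<|AB_t|$.
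\end{proof}

\section{Monotonicity on rhombuses via the same fold}

\begin{proof}[Proof of Theorem \ref{rhombus}]
Let $\Omega=R_q$ have vertices $A=(-1,0)$, $B=(0,-q)$, $C=(1,0)$ and $D=(0,q)$. By uniqueness, $u$ is even in $x$ and in $y$. Applying \eqref{first} to $\Phi(x,y)=(x,sy)$ with $s\to1$, we find
\begin{equation}\label{dq}
q\,\frac{d}{dq}S(R_q)=\int_\Omega(u_x^2-u_y^2).
\end{equation}
For $q=1$ this vanishes by symmetry. Let $q>1$, so that $\angle B<\pi/2<\angle C$.

Use the coordinates $(\xi,\eta)$ given by $z=A+\xi(D-A)+\eta(B-A)$. Then $\Omega=\Gamma\cap\Pi$ with $\Gamma=\{0<\xi<1,\ \eta>0\}$ and $\Pi=\{\eta<1\}$. Fold $B$ onto $C_\e=C+\e(C-D)$, keeping the notation of Section 3. Now $\Omega_\e=\Gamma\cap\sigma_\e(\Pi)$ is the trapezoid $\{0<\xi<1,\ 0<\eta<g(\xi)\}$, where $g$ is affine and $g(\xi)=1+\e(2\xi-1)+O(\e^2)$. Let $\Phi_\e$ be the inverse of
\[
(\xi,\eta)\longmapsto\left(\frac{\int_0^\xi g}{\int_0^1g},\ \frac{\eta}{g(\xi)}\right).
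\]
It has constant Jacobian, satisfies \eqref{map}, and equals $\mathrm{id}+\e X+O(\e^2)$ in $C^1$, where
\[
X=(\xi-\xi^2)(D-A)+\eta(2\xi-1)(B-A).
\]

Both $C$ and $D$ lie in $P^+$, so the only new point in \eqref{incl} is that $A$ may lie in $P^-$. In that case $\sigma_\e A=A+r(C_\e-B)$ with $0<r<1$, because $\angle ABC_\e$ is acute. This point has $(\xi,\eta)=(r,r\e)$ and belongs to $\Gamma$. Hence \eqref{incl} holds, and the rest of Steps 2 and 3 gives \eqref{drop} without change.

Since $G=I-\e(DX+DX^T)+O(\e^2)$, comparing \eqref{drop} with \eqref{first} yields $\int_\Omega DX\,\nabla u\cdot\nabla u>0$. As $u(-z)=u(z)$, the same inequality holds for the field $-X(-z)$, and hence for
\[
X(z)-X(-z)=(2\xi-1)(B-A)=(x+y/q)\,(1,-q).
\]
Finally, $\int_\Omega u_xu_y=0$ by symmetry, so
\[
0<\int_\Omega(u_x+u_y/q)(u_x-qu_y)=\int_\Omega(u_x^2-u_y^2).
\]
By \eqref{dq}, this completes the proof.
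\end{proof}

\end{document}
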